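\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\vspace*{1.5cm}
\centerline{\Large \bf Nonlinear stability of string loops}
\vspace{0.3cm}
\centerline{\Large \bf in the warped deformed conifold}
\vskip 1.9cm

\begin{abstract}
We study the stability of static string loops that wind $m$ times around a great circle of the three-sphere, of radius $R$, at the tip of the Klebanov--Strassler throat. We keep all ten dimensions and both three-form fluxes, and impose no symmetry on the perturbations. We prove that a circular F-string loop is nonlinearly stable for all time if its radius exceeds $mR$, and unstable if it is smaller. For the D-string the rule is reversed, apart from a narrow window that we also determine. Large D-string loops of fixed winding, previously believed to be stable, are therefore unstable on a microscopic time scale. We also find the exact domain of linear stability of long $(p,q)$ loops of any shape, and prove nonlinear stability of the circular ones in an explicit part of it.
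\end{abstract}
\end{titlepage}

\section{Introduction}

Models of brane inflation in a warped throat \cite{KKLMMT} can end with the production of fundamental strings, D-strings and their $(p,q)$ bound states \cite{Tye,CMP}. In the Klebanov--Strassler (KS) solution \cite{KS} these strings settle at the tip, where they are still free to move on a three-sphere. Their motion there acts as a current. As in the vortons of field theory \cite{Davis}, such a current can hold a loop open, and a population of long-lived loops would constrain the model \cite{AS}.

Blanco-Pillado and Iglesias \cite{BI} constructed static loops of this kind, which wind and move along a great circle of the $S^3$. No topology protects the winding, so its survival is a dynamical question. They examined particular linear perturbations and concluded that both F and D loops are stable above a minimum radius. These solutions were developed further in \cite{LTW,LY}, and windings on simpler internal spaces were studied in \cite{LH}.

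Related fluctuation spectra are known for other strings. They include circular strings on spheres \cite{FT,ART}, on an $S^3$ with flux \cite{HT,NR} and in the Maldacena--N\'u\~nez background \cite{BCM}, as well as the pointlike F-string orbiting at the KS tip \cite{GPSS}. For vortons in the elastic string approximation there is a general linear theory \cite{CM,NQV}. Linear theory does not settle the long-time behavior, however. For example, it has recently been argued that linearly stable waves on a generic elastic vorton steepen into kinks \cite{Tufillaro}. To our knowledge neither the complete linear problem nor the nonlinear one has been solved for the loops of \cite{BI}.

Here we treat both, for a classical probe string in the full KS background. Let $m$ be the winding number and $2\pi r$ the proper four-dimensional length of the loop, in units of the radius of the $S^3$. We show that a circular F-string loop with $r>m$ is nonlinearly stable: every sufficiently small smooth perturbation remains smooth and small for all time. It is unstable for $r<m$, so the threshold of \cite{BI} is exact in this case. For the D-string we reach the opposite conclusion to \cite{BI}. The loop is nonlinearly stable for $r<m$ and unstable for $r^2\geq m^2+0.84$, and an exact criterion covers the interval in between. The reason is that the Ramond--Ramond flux on the $S^3$ exceeds, by about seven percent, the value at which the worldsheet theory would be a Wess--Zumino--Witten model. For $(p,q)$ strings the change between the two behaviors occurs at $g_s|p/q|\approx 0.387$.

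In section 2 we recall the loops on $M^4\times S^1$ and construct a conserved functional that is minimized by the circular ones. Section 3 extends it to the conifold, derives criteria for nonlinear stability and instability, and applies them to each type of string. We close with the consequences and the limitations of these results.

\section{Loops on $M^4\times S^1$}

We set the string tension and the radius of the circle to one, and denote the angle on the circle by $\phi$. In conformal gauge the static loops of \cite{BI} are
\begin{equation}\label{loop}
x^0=t~,\qquad {\bf x}={\bf a}(\sigma-t)~,\qquad \phi=\omega t+\mu\sigma~,
\end{equation}
with $\omega,\mu>0$, $\omega+\mu=1$ and $|{\bf a}'|^2=\omega\mu$. The smooth closed curve ${\bf a}$ can have any shape. If the string winds $m\geq 1$ times, $\sigma$ has period $L=2\pi m/\mu$, and the allowed wave numbers are the multiples of $k_1=\mu/m$. The curve has length $2\pi r$ with $r^2=m^2\omega/\mu$. It will be useful to define
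\begin{equation}
v=\omega-\mu=\omega^2-\mu^2=\frac{r^2-m^2}{r^2+m^2}~,\qquad -1<v<1~.
\end{equation}
The circular loop is $Z\equiv x^1+ix^2=r\,e^{ik_1(\sigma-t)}$, $x^3=0$.

To study its neighborhood we use the energy-momentum method \cite{GSS}, in which one looks for a combination of conserved charges with a minimum at the solution. (The stability of a spinning Newtonian elastic ring was proved in \cite{Healey}.) We describe a general string at fixed $x^0$ by its spatial positions $X^I(\sigma)$ and momenta $P_I(\sigma)$. The parameter $\sigma$ keeps the period $L$ and is chosen so that the energy $E$ is uniformly distributed. The constraints then give
\begin{equation}
{\cal K}\equiv\frac12\int d\sigma\,(P^2+X'^2)=\frac{E^2}{2L}~,\qquad
{\cal P}\equiv\int d\sigma\,P_IX'^I=0~.
\end{equation}
Write $Z=\sum Z_ne^{ink_1\sigma}$ and $P_1+iP_2=\sum Q_ne^{ink_1\sigma}$. The internal angular momentum and the spin about the center of energy,
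\begin{equation}\label{JS}
J=\int d\sigma\,P_\phi~,\qquad S=L\sum_{n\neq0}{\rm Im}(\bar Z_nQ_n)~,
\end{equation}
are conserved. For $S$ this holds because the center of energy moves parallel to the total momentum, so that the omitted $n=0$ term is constant by itself.

For $0<s<1$ consider
\begin{equation}\label{F0}
{\cal F}_0={\cal K}+s{\cal P}+(1-s)k_1S-(\omega+s\mu)J-{\rm const}~,
\end{equation}
where the constant makes ${\cal F}_0$ vanish on the circular loop. Setting $\phi=\mu\sigma+f$ and $P_\phi=\omega+\varpi$ and completing squares, we find
\begin{align}
{\cal F}_0={}&\frac L2|Q_0|^2+\frac L2\sum_{n\neq0}\big|Q_n+ik_1(sn+1-s)Z_n\big|^2\nonumber\\
&+\frac L2k_1^2(1-s)\sum_{n\neq0}(n-1)\big[(1+s)n+1-s\big]\,|Z_n|^2\label{squares}\\
&+\frac12\int d\sigma\Big[(P_3+sx_3')^2+(\varpi+sf')^2+(1-s^2)(x_3'^2+f'^2)\Big]~.\nonumber
\end{align}
The coefficients in the second line are positive for all $n\neq0,1$, and grow as $n^2$.

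We measure the distance to the circular loop modulo symmetries. By a translation, a shift of $\phi$ and a rotation about the $x^3$ axis, none of which changes ${\cal F}_0$, we arrange that $\int{\bf x}\,d\sigma=0$, $\int f\,d\sigma=0$ and $Z_1\geq0$. We then define
\begin{equation}\label{dist}
\Delta^2=\int d\sigma\,\big(|X-X_*|^2+|X'-X_*'|^2+|P-P_*|^2\big)~,
\end{equation}
where $(X_*,P_*)$ is the circular loop at $t=0$. Note that $\sup|X-X_*|\leq C\Delta$. Here and below $c$ and $C$ are positive constants that may depend on the loop but not on the perturbation.

The squares in (\ref{squares}) control every component of the perturbation except $Z_1-r$. This one is controlled by the linear part of ${\cal P}$,
\begin{equation}
{\cal P}_{\rm lin}=-2Lk_1^2r\,(Z_1-r)+Lk_1r\,{\rm Im}(Q_1+ik_1Z_1)+\mu\int d\sigma\,\varpi~,
\end{equation}
so that
\begin{equation}\label{flat}
{\cal F}_0+{\cal P}_{\rm lin}^2\geq c\,\Delta^2~.
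\end{equation}
The constraint ${\cal P}=0$ makes ${\cal P}_{\rm lin}$ of order $\Delta^2$. The circular loop is therefore a strict local minimum of ${\cal F}_0$, up to symmetries.

\section{Loops on the deformed conifold}

The KS solution with $M$ units of Ramond--Ramond flux has a constant dilaton and an $SO(4)$ symmetry. Its tip is a round $S^3$ of radius $R$, where \cite{KS,HKO}
\begin{equation}\label{beta}
R^2=\frac{g_sM\alpha'}{\beta}~,\qquad \beta=\frac{6^{1/3}}{2\sqrt{a_0}}\approx1.0722~,\qquad a_0\approx0.71805~.
\end{equation}
We set $R=1$ and normalize the four-dimensional coordinates to measure proper length at the tip.

Let ${\cal C}$ be a great circle of the $S^3$, with angle $\phi$. Five directions are normal to it. Two lie in the $S^3$ and form a complex coordinate $u$. The other three point up the throat and form a complex coordinate $w$ and a real one $z$, with $|w|^2+z^2=\tau^2/4$ in terms of the KS radial coordinate. The background near ${\cal C}$ was computed by Gimon, Pando Zayas, Sonnenschein and Strassler.\footnote{See eqs.~(4.26), (4.31), (4.34), (4.35) and section 4.4 of \cite{GPSS}. Their $(\phi_+,v,u,z)$ correspond to our $(\phi,u,w,z)$, and $\lambda=2a_1/a_0$.} It reads
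\begin{align}
ds^2&=W\,dx_{3,1}^2+g_{ij}dy^idy^j~,\qquad W=1+\lambda(|w|^2+z^2)+\dots~,\label{met}\\
g_{ij}dy^idy^j&=\big[1-|u|^2+\delta|w|^2+(\delta+\tfrac15)z^2\big]d\phi^2\nonumber\\
&\qquad+|du|^2+|dw|^2+dz^2+\dots~,\\
g_sF_3&=i\beta\,d\phi\wedge\big(du\wedge d\bar u+\tfrac13dw\wedge d\bar w\big)+\dots~,\label{F3}\\
H_3&=\tfrac i3\beta\,d\phi\wedge\big(du\wedge d\bar w+dw\wedge d\bar u\big)+\dots~,\label{H3}
\end{align}
where
\begin{equation}
\lambda=\tfrac49\beta^2\approx0.511~,\qquad\delta=\tfrac35-\lambda\approx0.089~.
\end{equation}
The dots are of degree at least three in $u,w,z$ and their differentials, counted together. The exact background is invariant under shifts of $\phi$ and under a common phase rotation of $\Psi=(u,w)^T$. The first term of (\ref{F3}) can be checked directly, since $\int_{S^3}F_3=4\pi^2\alpha'M$ means that $g_sF_3$ is $2\beta$ times the volume form on the $S^3$. Note also that $H_3$ is nonzero at the tip, although $B_2$ vanishes there.

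In units of its tension, a $(p,q)$ string has the action \cite{Schwarz,Schmidhuber}
\begin{equation}\label{action}
I=-\int d^2\sigma\sqrt{-\gamma}+\int{\cal B}~,\qquad
d{\cal B}=\cos\vartheta\;g_sF_3+\sin\vartheta\;H_3~,
\end{equation}
with $\tan\vartheta=g_sp/q$. The F-string has $q=0$ and the D-string has $p=0$. In a tube around ${\cal C}$, integration along the normal rays gives a potential that respects both $U(1)$ symmetries,
\begin{equation}\label{B}
{\cal B}={\rm Im}(\Psi^\dagger Nd\Psi)\wedge d\phi+\dots~,\qquad
N=\begin{pmatrix}\kappa&\eta/3\\ \eta/3&\kappa/3\end{pmatrix}~,
\end{equation}
where $\kappa=\beta\cos\vartheta$ and $\eta=\beta\sin\vartheta$. The redefinitions $\Psi\to\bar\Psi$ and $w\to-w$ allow us to take $\kappa,\eta\geq0$.

The action has no terms linear in the normal coordinates, so (\ref{loop}) with $\Psi=z=0$ is a solution for all $(p,q)$. Its linear perturbations along $M^4\times{\cal C}$ are the free waves of flat space. The normal ones decouple from these and do not enter the linearized constraints. On the loop $\dot x\cdot\dot x-x'\cdot x'=-1$ and $\dot\phi^2-\phi'^2=v$, so their conformal gauge Lagrangian is independent of the shape ${\bf a}$:
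\begin{align}
{\cal L}_2={}&\tfrac12\big(|\dot\Psi|^2-|\Psi'|^2-\Psi^\dagger{\cal M}\Psi\big)+{\rm Im}\,\Psi^\dagger N(\mu\dot\Psi-\omega\Psi')\nonumber\\
&+\tfrac12\big(\dot z^2-z'^2-m_z^2z^2\big)~,
\end{align}
with
\begin{equation}
{\cal M}={\rm diag}(v,\ \lambda-\delta v)~,\qquad m_z^2=\lambda-(\delta+\tfrac15)v>0~.
\end{equation}
The field $z$ is always massive, while $\Psi$ obeys
\begin{equation}\label{lin}
\ddot\Psi-\Psi''+2iN(\mu\dot\Psi-\omega\Psi')+{\cal M}\Psi=0~.
\end{equation}
The frequencies of the modes $e^{i(\Omega t+k\sigma)}$ are the roots of $\det D=0$, where
\begin{equation}\label{D}
D(\Omega,k)=k^2-\Omega^2+2(\omega k-\mu\Omega)N+{\cal M}~.
\end{equation}
As checks, $(\Omega,k)=\pm(\omega,\mu)$ are always roots, corresponding to rigid rotations of ${\cal C}$, and for $\kappa=0$, $v\to1$ one recovers the plane wave spectrum, eq.~(5.1) of \cite{GPSS}.

For any real $\Omega$, writing a Fourier component as $\Psi_k=e^{i\Omega t}\chi$ turns (\ref{lin}) into $\ddot\chi+2i(\Omega+\mu N)\dot\chi+D\chi=0$. The middle term does no work, and hence
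\begin{equation}\label{modeE}
|\dot\Psi_k-i\Omega\Psi_k|^2+\Psi_k^\dagger D(\Omega,k)\Psi_k={\rm const}~.
\end{equation}

We now show that $D$ also governs the nonlinear problem. Our conclusions only concern motion inside a thin tube around ${\cal C}$, so we may change the background outside it. We extend $W$, $g_{ij}$ and ${\cal B}$ smoothly to $S^1\times\mathbb R^5$, keeping both $U(1)$ symmetries, with $W=1$, a flat metric and ${\cal B}=0$ outside a compact set. Inside the tube we keep the exact KS fields.

\subsection{Evolution for all times}

We first check that a perturbed string stays smooth and can be described at all times as in section 2. The argument adapts to the presence of ${\cal B}$ the known global existence results for closed strings \cite{Gu,Deck,Muller}.

Let $(\hat t,\hat\sigma)$ be conformal coordinates, with $\hat\sigma$ of period $L$, and let $\partial_\pm=\partial_{\hat t}\pm\partial_{\hat\sigma}$. We take smooth initial data at $x^0=0$, with $\partial_\pm X$ null, nonzero and future directed. The equations of motion are
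\begin{equation}\label{eom}
\partial_+\partial_-X^A+\tilde\Gamma^A_{BC}\,\partial_+X^B\partial_-X^C=0~,
\end{equation}
where $\tilde\Gamma$ is the metric connection with torsion given by $d{\cal B}$. Its components are bounded. These equations transport each of $\partial_\pm X$ linearly along the other null direction and preserve its norm, so both vectors remain null, nonzero and future directed. Therefore $e_\pm=W\partial_\pm x^0$ is positive, and the components satisfy $|\partial_\pm X|\leq Ce_\pm$.

Define $\star dX=\partial_{\hat t}X\,d\hat\sigma+\partial_{\hat\sigma}X\,d\hat t$. The energy current $j=W\star dx^0$ is closed, has period $E$ around the string, and satisfies $j(\partial_\pm)=\pm e_\pm$. Stokes' theorem on a characteristic triangle of height at most $L/2$ gives
\begin{equation}\label{flux}
\int e_+\,d\hat t+\int e_-\,d\hat t\leq E~,
\end{equation}
where the integrals run over the two null sides. Equality holds at height $L/2$. By (\ref{eom}), $|\partial_\mp\partial_\pm X|\leq Ce_\mp|\partial_\pm X|$. Gronwall's inequality then shows that $\sup|\partial_\pm X|$ grows at most by a factor $e^{CE}$ in each interval $L/2$. A smooth solution of a semilinear wave equation can be continued as long as it and its first derivatives stay bounded, so the solution exists for all $\hat t$.

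The case of equality in (\ref{flux}) shows that the minimum of $x^0$ increases by at least $E/(2\max W)$ in each interval $L/2$. The same argument applies to the past, so $x^0$ takes all real values along every line of constant $\hat\sigma$. Moreover $dx^0\wedge j=W^{-1}e_+e_-\,d\hat t\wedge d\hat\sigma$ never vanishes. Thus $t=x^0$ and $d\sigma=(L/E)\,j$ define smooth global coordinates, in which the energy is uniformly distributed.

The momenta in these coordinates are $P_A=\Pi_A+{\cal B}_{AB}X'^B$, where $\Pi^A=\star dX^A(\partial_\sigma)$ and $\Pi_0=-E/L$. The vectors $\Pi\pm X'$ are multiples of $\partial_\pm X$ and hence null. It follows that at all times ${\cal P}=\int P_IX'^Id\sigma=0$ and
\begin{equation}\label{K}
{\cal K}\equiv\frac12\int d\sigma\Big[{\bf P}^2+W^2{\bf x}'^2+W\big(g^{ij}\Pi_i\Pi_j+g_{ij}y'^iy'^j\big)\Big]=\frac{E^2}{2L}~.
\end{equation}
By Noether's theorem the charges (\ref{JS}) are still conserved, and so is the charge of the phase rotation, $J_\Psi=\int{\rm Im}(\Psi^\dagger P_\Psi)\,d\sigma$.

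\subsection{Nonlinear stability}

For a real constant $\Omega_0$, consider the conserved quantity
\begin{equation}
{\cal F}={\cal K}+s{\cal P}+(1-s)k_1S-(\omega+s\mu)J-\Omega_0J_\Psi-{\rm const}~,
\end{equation}
normalized to vanish on the circular loop. We include the normal coordinates and momenta in the distance (\ref{dist}) and expand ${\cal F}$ to second order. From (\ref{B}),
\begin{equation}
\Pi_\phi=P_\phi+{\rm Im}(\Psi^\dagger N\Psi')+\dots~,\qquad\Pi_\Psi=P_\Psi-i\mu N\Psi+\dots~.
\end{equation}
The variations of $W$ and $g_{\phi\phi}$ contribute to the bracket in (\ref{K}) the amount
\begin{equation}
(W-1)(2\omega\mu+\omega^2+\mu^2)-(g_{\phi\phi}-1)(\omega^2-\mu^2)=\Psi^\dagger{\cal M}\Psi+m_z^2z^2+\dots~.
\end{equation}
Completing squares, with $\Omega_k=\Omega_0-sk$, we obtain ${\cal F}={\cal F}_0+{\cal F}_\perp+{\cal R}$. Here ${\cal F}_0$ is given by (\ref{squares}) and
\begin{align}
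{\cal F}_\perp={}&\frac L2\sum_{k\in k_1\mathbb Z}\Big[\big|P_{\Psi,k}-i(\mu N+\Omega_k)\Psi_k\big|^2+\Psi_k^\dagger D(\Omega_k,k)\Psi_k\Big]\nonumber\\
&+\frac12\int d\sigma\Big[(P_z+sz')^2+(1-s^2)z'^2+m_z^2z^2\Big]~.
\end{align}

The remainder ${\cal R}$ comes only from ${\cal K}$. The exact integrand of (\ref{K}) is a quadratic polynomial in $P$ and $X'$, whose coefficients are smooth functions of $\Psi$ and $z$ alone. Every term beyond second order therefore contains at most two factors of $P-P_*$ and $X'-X'_*$, the others being undifferentiated normal coordinates. For small $\Delta$,
\begin{equation}\label{rem}
|{\cal R}|\leq C\sup(|\Psi|+|z|)\,\Delta^2\leq C\Delta^3~.
\end{equation}
This estimate is the reason for using the parametrization with uniform energy.

Suppose that $D(\Omega_0,k)$ is positive definite for every $k\in k_1\mathbb Z$. Since it grows as $k^2$, it is then bounded below by $c(1+k^2)$. The difference $D(\Omega_k,k)-D(\Omega_0,k)$ is at most $Cs(1+k^2)$, so we can fix $s>0$ small enough that a bound of the same form holds for $D(\Omega_k,k)$. Then ${\cal F}_\perp$ controls the whole normal part of $\Delta^2$. The normal fields enter ${\cal P}$ only quadratically, so (\ref{flat}), (\ref{rem}) and ${\cal P}=0$ give
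\begin{equation}
c\,\Delta^2\leq{\cal F}\leq C\Delta^2\qquad{\rm for}\quad\Delta\leq\Delta_1~,
\end{equation}
with some $\Delta_1>0$. Now ${\cal F}$ is constant in time and $\Delta$ is continuous. If $\sqrt{C/c}\,\Delta(0)<\Delta_1$, then $\Delta$ can never reach $\Delta_1$, and $\Delta(t)\leq\sqrt{C/c}\,\Delta(0)$. Taking $\Delta_1$ small also keeps the string inside the tube, so that it solves the equations of the original background. We have proved the following.

\medskip\noindent
{\bf (A)} {\em Suppose that for some real $\Omega_0$ the matrix $D(\Omega_0,k)$ is positive definite for all $k\in k_1\mathbb Z$. Then the circular loop is nonlinearly stable: all smooth initial data with $\Delta(0)$ small enough give a solution that is smooth for all times and satisfies $\Delta(t)\leq C\Delta(0)$.}

\medskip\noindent
Since ${\cal K}=E^2/2L$, the loop is in this case also a strict local minimum of the energy at fixed $J$, $S$ and $J_\Psi$, up to symmetries.

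\subsection{Nonlinear instability}

Now let the loop have any shape, and suppose that $\det D(\Omega,k)$ has a non-real root for some $k\in k_1\mathbb Z$. Such roots come in conjugate pairs, so one mode grows. The modes of large $|k|$ are uniformly bounded by (\ref{modeE}) with $\Omega=0$, so there is a largest growth rate $\nu>0$. A standard bootstrap argument shows that the nonlinear terms cannot stop this growth at small amplitude.

We use conformal gauge and write $V$ for the difference between a solution and the loop. Let $\|V\|$ be the norm of $(V,\dot V)$ in $H^2\times H^1$. The linearized evolution is bounded by $Ce^{3\nu t/2}$ in this norm, which allows for polynomial factors from zero modes and multiple roots. The nonlinear terms of (\ref{eom}) have $H^1$ norm at most $C\|V\|^2$ when $\|V\|\leq1$, uniformly in time.

Let $V_1$ be a fastest mode, normalized to $\|V_1\|=e^{\nu t}$. We take as initial data $\epsilon V_1$, with corrections of order $\epsilon^2$ to $\dot\phi$ and $\dot x^0$ that solve the two constraints exactly. These exist by the implicit function theorem, because $\phi'$ and $\dot x^0$ do not vanish on the loop. As long as $\|V\|\leq2\epsilon e^{\nu t}\leq1$, Duhamel's formula gives
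\begin{equation}
\|V-\epsilon V_1\|\leq C\epsilon^2e^{3\nu t/2}+C\epsilon^2\int_0^tdt'\,e^{3\nu(t-t')/2}e^{2\nu t'}\leq C'\big(\epsilon e^{\nu t}\big)^2~.
\end{equation}
The assumed bound thus persists until $\epsilon e^{\nu t}$ reaches a small constant $\theta$ that does not depend on $\epsilon$. At that time $\sup|\Psi|\geq c\,\theta$. This proves our second criterion.

\medskip\noindent
{\bf (B)} {\em Suppose that $\det D(\Omega,k)$ has a non-real root for some $k\in k_1\mathbb Z$. Then the loop, whatever its shape, is nonlinearly unstable: arbitrarily small smooth perturbations carry part of it to a fixed distance from ${\cal C}$.}

\subsection{F-string}

For the F-string $\kappa=0$ and $\eta=\beta$. The flux $H_3$ couples the displacements along the $S^3$ to those up the throat, an effect not included in \cite{BI}. For $v>0$ we choose $\Omega_0=0$. Then $D_{11}=k^2+v$ is positive, and so is
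\begin{equation}
\det D(0,k)=k^4+\big[(1-\delta)v+\lambda(1-\omega^2)\big]k^2+v(\lambda-\delta v)~.
\end{equation}
Hence (A) applies. For $v<0$ we look at the homogeneous mode,
\begin{equation}
\det D(\Omega,0)=(\Omega^2-v)(\Omega^2-\lambda+\delta v)-\lambda\mu^2\Omega^2~.
\end{equation}
The two roots in $\Omega^2$ have product $v(\lambda-\delta v)<0$. One of them is negative, and (B) applies.

We conclude that the circular F-string loop is nonlinearly stable if
\begin{equation}
r>m~,
\end{equation}
and that F-string loops of any shape are nonlinearly unstable if $r<m$. This is the threshold obtained in \cite{BI} from a subset of the linear modes.\footnote{In the notation of that paper $k=R^2/2$, $\ell=R^4r^2/2$ and $2n_\psi+n_\phi=2m$.}

\subsection{D-string}

For the D-string $\kappa=\beta$ and $\eta=0$, so that $D$ is diagonal:\footnote{The Born--Infeld action used in \cite{BI} gives the same matrix. The pull-back of $B_2$ is of second order in the fluctuations and enters that action squared.}
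\begin{align}
D_{11}&=(k+\beta\omega)^2-(\Omega+\beta\mu)^2-(\beta^2-1)v~,\label{D11}\\
D_{22}&=(k+\tfrac13\beta\omega)^2-(\Omega+\tfrac13\beta\mu)^2+\lambda-(\delta+\tfrac14\lambda)v~.
\end{align}
The flux multiplies the squared mass of $u$ by $1-\beta^2$. This factor is familiar from strings on $AdS_3\times S^3$ with mixed flux \cite{HT}, where the Wess--Zumino coefficient is at most one. In the KS solution $\beta>1$, and the factor is negative.

We choose $\Omega_0=-\beta\mu$. Then
\begin{equation}
D_{22}(\Omega_0,k)\geq\lambda(1-\mu^2)-(\delta+\tfrac14\lambda)v>0~,
\end{equation}
because $1-\mu^2>\max(v,0)$ and $\lambda>\delta+\lambda/4>0$. The minimum of $D_{11}(\Omega_0,k)$ over the allowed wave numbers is $k_1^2\,\Theta$, where
\begin{equation}\label{Theta}
\Theta={\rm dist}\Big(\frac{\beta r^2}{m},\,\mathbb Z\Big)^2-(\beta^2-1)\,\frac{r^4-m^4}{m^2}~.
\end{equation}
If $\Theta>0$, criterion (A) applies. If $\Theta<0$, eq.~(\ref{D11}) gives a mode with growth rate $\nu=k_1\sqrt{-\Theta}$, and (B) applies. Thus the circular D-string loop is nonlinearly stable for $\Theta>0$, and D-string loops of any shape are nonlinearly unstable for $\Theta<0$.

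The first term in (\ref{Theta}) lies between $0$ and $1/4$, and $1/[4(\beta^2-1)]<1.68$. In particular we have
\begin{equation}
\text{stability for}\quad r<m~,\qquad\text{instability for}\quad r^2\geq m^2+0.84~.
\end{equation}
For $r\gg m$ the growth rate tends to $\sqrt{\beta^2-1}\approx0.387$ in units of $1/R$, however large the loop is. The condition given in \cite{BI}, a lower bound on the radius, therefore does not ensure stability. The growing modes are helical and fill the band $|k+\beta\omega|<\sqrt{(\beta^2-1)v}$. On a large loop they have of order $r^2/m$ wavelengths around the string, so they are missed by perturbations that preserve the circular ansatz.

\subsection{Generalizations}

We finally consider arbitrary $(p,q)$ and arbitrary shapes, with $v\neq0$. At fixed $v$ the spacing of the wave numbers goes to zero as $m$ and $r$ grow. For long loops we must therefore ask when all roots of $\det D$ are real for every real $k$. For the D-string the answer is $v<0$, by the previous subsection, so we assume $\eta\neq0$.

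This question does not depend on the worldsheet frame, by an argument from the theory of hyperbolic polynomials \cite{Garding}. The function $h=\det D$ is a real polynomial in $K=(\Omega,k)$ with leading part $(k^2-\Omega^2)^2$. Call a vector $e$ in the cone $\Omega>|k|$ good if $h(K+xe)$ has only real zeros $x$ for every real $K$. Let $e_0$ be good and $\epsilon>0$. For every $e$ in the cone, $h(K+i\epsilon e_0+xe)$ has degree four in $x$ and no real zeros. Its zeros lie in the lower half plane for $e=e_0$, and by continuity for all $e$. Letting $\epsilon\to0$ and using that $h$ is real, we see that every $e$ in the cone is good.

We use this freedom by setting $\Omega=\omega\zeta-\mu\xi$ and $k=\mu\zeta-\omega\xi$. Then
\begin{equation}
D=v\,\big[A(\xi)-\zeta^2\big]~,\qquad A(\xi)=\xi^2-2\xi N+{\cal M}/v~.
\end{equation}
For $v>0$ the direction of increasing $\zeta$ lies in the cone. The zeros in $\zeta$ are real for all real $\xi$ exactly when $A(\xi)\geq0$ for all $\xi$.

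For $v<0$ the direction of decreasing $\xi$ lies in the cone. We claim that the zeros in $\xi$ are real for all real $\zeta$ exactly when $A(\xi_0)\leq0$ for some real $\xi_0$. Suppose that such a $\xi_0$ exists, and let $\chi$ be a unit null vector of $A-\zeta^2$ at a zero. Then $\chi^\dagger[A(\xi)-\zeta^2]\chi$ is a real monic quadratic in $\xi$. It is not positive at $\xi_0$, so its roots, which include the given zero, are real.

Conversely, suppose that there is no such $\xi_0$. The larger eigenvalue of $A$ then has a positive minimum $\Lambda$, at some $\xi_1$. The two eigenvalues never coincide, since $A_{12}\neq0$ for $\xi\neq0$ and $A(0)$ is indefinite. For $\zeta^2$ slightly below $\Lambda$, neither eigenvalue equals $\zeta^2$ at any real $\xi$ near $\xi_1$. By continuity $\det(A-\zeta^2)$ still has a zero near $\xi_1$, which cannot be real. This proves the claim.

To make the two conditions explicit, note that $A$ is indefinite wherever $A_{11}=\xi^2-2\kappa\xi+1$ vanishes, because $A_{12}\neq0$ there. The first condition thus requires $A_{11}>0$ everywhere, that is $\kappa<1$. The second requires $A_{11}<0$ somewhere, that is $\kappa>1$. What remains is the sign of $\det A/A_{11}=\lambda/v-G(\xi)$, where
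\begin{equation}
G(\xi)=\delta+\frac23\kappa\xi-\xi^2+\frac{4\eta^2\xi^2}{9(\xi^2-2\kappa\xi+1)}~.
\end{equation}
Let $G_*$ be the maximum of $G$ over the real line if $\kappa<1$, and over the interval where $A_{11}<0$ if $\kappa>1$. It depends only on $g_s|p/q|$. We conclude that all frequencies are real for all real $k$ if and only if
\begin{equation}\label{pq}
(1-\kappa)\,v>0\qquad\text{and}\qquad v\,G_*\leq\lambda~.
\end{equation}

If both inequalities hold strictly, then $D\geq c(1+k^2)$ on the line $\zeta=0$ for $v>0$, and on a line $\xi=\xi_0$ for $v<0$. Eq.~(\ref{modeE}) then bounds all linear normal perturbations uniformly in time, for every shape and every $m$. If (\ref{pq}) fails, the non-real roots persist on an open interval of $k$. By (B), every loop with this value of $v$ and large enough $m$ is then nonlinearly unstable. The critical value $\kappa=1$ corresponds to
\begin{equation}
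g_s\,|p/q|=\sqrt{\beta^2-1}\approx0.387~.
\end{equation}
Above it the long stable loops have $r>m$, as for the F-string. Below it they have $r<m$, as for the D-string.

Nonlinear stability holds in part of this domain. Assume $(1-\kappa)v>0$, take $\Omega_0=-\kappa\mu$ and write $\tilde k=k+\kappa\omega$. Then
\begin{gather}
D_{11}=\tilde k^2+(1-\kappa^2)v~,\qquad D_{12}=\tfrac23\eta\,(\omega\tilde k-\kappa v)~,\nonumber\\
D_{22}\geq\lambda-\tfrac49\kappa^2\mu^2-(\delta+\tfrac19\kappa^2)v~.
\end{gather}
The Cauchy--Schwarz inequality gives $D_{12}^2\leq\frac49\eta^2\big[\omega^2+\kappa^2v/(1-\kappa^2)\big]D_{11}$. Using $\lambda=\frac49(\kappa^2+\eta^2)$, we find from (A) that the circular loop is nonlinearly stable, for every $m$, whenever
\begin{equation}\label{pqnl}
4\kappa^2(1-\mu^2)+4\eta^2(1-\omega^2)>v\left(9\delta+\kappa^2+\frac{4\kappa^2\eta^2}{1-\kappa^2}\right)~.
\end{equation}
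As $v\to0$ the left side tends to $3\beta^2$ and the right side to zero. Every $(p,q)$ string with $\kappa\neq1$ therefore has nonlinearly stable loops of arbitrarily large radius.

\section{Concluding remarks}

We have decided the nonlinear stability of the circular F and D loops at the KS tip for every radius and winding number, except in the borderline cases $r=m$ and $\Theta=0$ respectively. An F-string loop survives if its four-dimensional length per winding exceeds the circumference of the $S^3$. A D-string loop survives, up to the narrow window in (\ref{Theta}), only if that length is smaller than the circumference. Estimates of the abundance of static relic loops should therefore treat the two kinds of string differently, and should not count loosely wound D-string loops among them.

The stability we have proved is local. The circular loop has $E=J+2\pi m$ and $|S|=mJ$, so that $E^2=J^2+4\pi|S|+(2\pi m)^2$. An unwound folded F-string that spins in the $x^1x^2$ plane while orbiting along ${\cal C}$ has $E^2=J^2+4\pi|S|$, which is smaller at the same charges. Energy conservation thus does not forbid decay by tunneling or after a large perturbation. We have also left out radiation, string interactions and the breaking of $SO(4)$ by the rest of the compactification. The probe action (\ref{action}) assumes $g_sM\gg1$, and it ignores the expansion of bound states of large charge into wrapped D3-branes \cite{FLT}.

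Within the classical problem, we have not established nonlinear stability for non-circular loops, nor for mixed $(p,q)$ loops that satisfy (\ref{pq}) but not (\ref{pqnl}). The final state of an unstable D-string loop also remains to be found.

\end{document}
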